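\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mdframed}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\newtheorem*{theorem*}{Theorem}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\step}[1]{\medskip\noindent\emph{\textbf{#1}}\par\noindent}

\begin{document}
\title{A smooth spline de Rham complex that is exact on every hierarchical mesh and stable on every balanced one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hierarchical B-splines give a smooth, locally refinable discretization of the de Rham complex. Local refinement can create spurious cohomology, however, and the known remedies restrict the sizes or the overlaps of the refined regions. We remove these restrictions by changing the rule that selects the functions. The resulting complex of maximally smooth splines has the correct cohomology on every dyadic hierarchical mesh. This holds in every dimension and degree, on multipatch domains of any topology, and with mixed boundary conditions. On balanced meshes the complex contains the hierarchical B-splines and admits commuting projections that are bounded in $L^q$, $1<q<\infty$, independently of the mesh and of the number of levels. For $C^1$ quadratics and $C^2$ cubics, balance is the usual 2:1 rule for quadtrees and octrees. Stability and spectral correctness of the mixed method for the Hodge Laplacian follow.
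\end{abstract}

\section{Introduction}

Finite element exterior calculus \cite{AFW} reduces the stability of many mixed methods to two requirements. The discrete spaces must form a subcomplex of the de Rham complex, and there must be uniformly bounded commuting projections onto them. Tensor-product splines meet both requirements \cite{BRSV}. For adaptive computations one wants locally refinable splines that do the same.

Evans et al.\ \cite{Evans} applied Kraft's hierarchical construction \cite{Kraft} to spline differential forms. They found that the resulting complex can be inexact and gave a local sufficient condition for exactness in the plane. Shepherd and Toshniwal \cite{ST} proved exactness on a box in $\RR^n$ when the refined regions are unions of B-spline supports and sufficiently overlapping supports are joined by shortest chains. They asked how to repair other meshes, how to treat other domains and boundary conditions, and whether commuting projections exist, in particular local ones. The chain condition has since been enforced by additional refinement in two dimensions \cite{CSTV}, and by refining whole blocks of $(p+1)^n$ cells in any dimension; see \cite{CT} and the references there. The existence of bounded commuting projections is listed as open in \cite{CSTV}. Planar T-spline complexes \cite{BSV} also need a combinatorial mesh condition, analysis-suitability.

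These approaches adapt the mesh to the spaces. We accept any refinement pattern and adapt the spaces. Our main result, in informal terms, is the following. Call a mesh $b$-balanced if each refined cell of level $\ell$ is surrounded by $b$ layers of level $\ell$ cells, refined or not.

\begin{mdframed}
\begin{theorem*}
Let $\Omega$ be a conforming multipatch domain of dimension $n$, with essential boundary conditions on $\Gamma\subset\partial\Omega$, and let $p\ge1$. Every dyadic hierarchical mesh carries a spline complex $V$, whose $0$-forms have degree $p$ and are $C^{p-1}$ in each patch, with these properties.
\begin{itemize}
\item For every mesh, $V$ has the cohomology of $(\Omega,\Gamma)$. It grows under refinement, and its dimension is at most a constant times the number of elements.
\item If the mesh is $b$-balanced with $b\ge\max(1,\lfloor p/2\rfloor)$, then $V$ contains the hierarchical B-spline complex and has a local basis, which consists of tensor-product B-splines for odd $p$. There are commuting projections onto $V$ that are bounded in $L^q$, $1<q<\infty$, uniformly over all such meshes.
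\item If $b>(p+1)/2$, these projections are local.
\end{itemize}
\end{theorem*}
\end{mdframed}

The precise statements are Theorems \ref{thm:exact} and \ref{thm:stable} and Propositions \ref{prop:contain} and \ref{prop:basis}. Single cells may be refined. For odd $p$, refinement away from patch boundaries adds exactly as many unknowns as it does for lowest-order elements. The price, as for T-splines, is that new knot lines extend up to $\lfloor p/2\rfloor$ cells beyond the refined region. Section \ref{sec:examples} shows that some extension is unavoidable.

Kraft's rule selects a fine function when its \emph{support} is refined. We attach functions to single faces of the coarse grid, their \emph{anchors}, and select a function when its anchor is refined. The new functions form a complex with a contraction that preserves anchors, so they create no cohomology.

Several ingredients are known. Local complements between nested spline spaces, including ones built from coarse knots and one new knot, appear in \cite{DL,DM,BB}. Pairing a wavelet with its derivative goes back to \cite{LR}, and the term anchor comes from T-splines. Our single-level projections are built degree by degree, in the spirit of \cite{FW,AG}; for planar multipatch splines see \cite{CHS}. Brovka et al.\ \cite{Brovka} proposed scalar $C^2$ cubic spaces on 2:1 balanced quadtrees and octrees and conjectured linear independence and nestedness. Our $0$-forms, which are defined by a different rule, have these properties on such meshes.

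Section \ref{sec:derham} describes the continuous complex and Section \ref{sec:notation} the standard spline complexes. Section \ref{sec:main} constructs $V$ and proves exactness and stability. Section \ref{sec:impl} gives a local basis and examples, and Section \ref{sec:concl} concludes.

\section{The de Rham Complex of Differential Forms}\label{sec:derham}

\subsection{Multipatch domains}
Let $\Omega$ be a union of finitely many copies of $[0,1]^n$, the \emph{patches}. Any two are disjoint or are glued isometrically along one common face. We assume that $\Omega$ is a connected piecewise linear (PL) manifold with boundary and is bi-Lipschitz equivalent to the closure of a bounded Lipschitz domain in $\RR^n$. Pullback commutes with $d$ and preserves $L^q$ norms up to constants, so we work on $\Omega$. Let $\Gamma\subset\partial\Omega$ be a union of patch facets that is empty or a PL $(n-1)$-manifold, possibly with boundary. The case of \cite{ST} is one patch with $\Gamma=\partial\Omega$.

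Distances are measured in the path metric induced by the maximum norm on the patches. We write $N(A,\rho)$ for the closed $\rho$-neighbourhood of $A$. The Hardy--Littlewood maximal operator $\mathcal M$ of $\Omega$ is bounded on $L^q$ for $q>1$. Constants $c$ and $C$ depend only on $n$, $p$, the patch decomposition and, where it occurs, $q$.

\subsection{The complex with mixed boundary conditions}
Let $\DD^j$ be the space of $u\in L^1\Lambda^j$ with $du\in L^1\Lambda^{j+1}$ and zero trace on $\Gamma$. This means that Stokes' formula holds without boundary term against all test forms that vanish near $\overline{\partial\Omega\setminus\Gamma}$. Test forms are bounded and have bounded derivative, so the definition is invariant under bi-Lipschitz maps. Requiring $u,du\in L^2$ gives the Hilbert complex $H\Lambda_\Gamma$. It is closed, has the compactness property, and has cohomology $H^*(\Omega,\Gamma;\RR)$ \cite{GMM,BPS}.

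A \emph{commuting projection} is a linear projection $\pi$, defined on $L^1\Lambda^j$ for all $j$, with $\pi d=d\pi$ on $\DD$. We usually omit the form degree.

\section{Notation and preliminaries}\label{sec:notation}

\subsection{Univariate B-splines}
Fix integers $p,N_0\ge1$ and put $m=\lfloor p/2\rfloor$ and $h_\ell=2^{-\ell}/N_0$. The knots of level $\ell$ are
\[
t_i=\min(\max(ih_\ell,0),1),\qquad i\in\mathbb Z .
\]
The $0$-form B-splines have degree $p$ and knots $t_i,\dots,t_{i+p+1}$, where $-p\le i<1/h_\ell$. The $1$-form B-splines have degree $p-1$ and knots $t_i,\dots,t_{i+p}$, where $-p<i<1/h_\ell$. The first and last $0$-forms are the \emph{end functions}. They equal one at $0$ and $1$ respectively, and all other $0$-forms vanish there. Every other B-spline, including every $1$-form, is called \emph{interior}. Supports are closed sets.

\subsection{Tensor-product spline differential forms}
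Wedge products of these functions span the spline forms of a patch. Let $X_\ell\subset H\Lambda_\Gamma$ be the complex of patchwise spline forms of level $\ell$ whose traces agree on common faces and vanish on $\Gamma$. Then $X_\ell\subset X_{\ell+1}$, and we put $X_\infty=\bigcup_\ell X_\ell$.

The B-spline basis of $X_\ell$ is obtained as follows. Take a face $f\not\subset\Gamma$ of a patch, possibly the patch itself, and a product of interior B-splines on $f$. Extend it to each patch containing $f$ by multiplying with end functions in the remaining directions, and by zero elsewhere. This basis is locally linearly independent. After rescaling, it identifies $X_\ell$ with the cellular cochain complex of the Greville mesh relative to $\Gamma$ \cite{BSV}. Hence $H^*(X_\ell)\cong H^*(\Omega,\Gamma;\RR)$.

\subsection{Hierarchical spline differential forms}
A \emph{cell} of level $\ell$ is a closed $n$-cube of the level $\ell$ grid. A \emph{hierarchical mesh} is a sequence
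\[
\Omega=\Omega_0\supset\Omega_1\supset\dots\supset\Omega_L,\qquad \Omega_\ell=\emptyset\quad(\ell>L),
\]
in which $\Omega_{\ell+1}$ is an arbitrary union of level $\ell$ cells. Its \emph{elements} of level $\ell$ are the level $\ell$ cells contained in $\Omega_\ell$ but not in $\Omega_{\ell+1}$. For an element $E$ we write $\ell(E)$ for its level and $h_E=h_{\ell(E)}$. The hierarchical B-spline complex of \cite{Evans,ST} is
\[
W=\sum_{\ell}\{v\in X_\ell:\supp v\subset\Omega_\ell\}.
\]

\begin{definition}
For an integer $b\ge0$, the mesh is $b$-balanced if $N(\Omega_{\ell+1},bh_\ell)\subset\Omega_\ell$ for all $\ell$.
\end{definition}

For $b=1$ this says that touching elements differ by at most one level. The case $b=p$ corresponds to strict admissibility of class two \cite{BG}. Summing over levels gives
\begin{equation}\label{eq:dist}
\operatorname{dist}(\Omega_k,\Omega\setminus\Omega_{\ell+1})\ge b\,(1-2^{\ell+1-k})\,h_\ell\qquad(k>\ell).
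\end{equation}

\begin{remark}\label{rem:pad}
Any mesh becomes $b$-balanced when each $\Omega_{\ell+1}$ is replaced by $N(\Omega_{\ell+1},bh_\ell)$, since $N(\Omega_{\ell+1},2bh_\ell)\subset N(\Omega_\ell,bh_{\ell-1})$. For fixed $b$ this multiplies the number of elements by at most a constant.
\end{remark}

\section{Exactness and Stability of the Anchored Spline Complex}\label{sec:main}

Section \ref{sec:anchors} defines the complex and computes its cohomology. Section \ref{sec:proj} constructs the projections.

\subsection{Selection by anchors}\label{sec:anchors}

\subsubsection{Univariate atoms}
Fix a level $\ell$, with knots $t_i$. Let $x\in(t_i,t_{i+1})$ be a knot of some finer level. For odd $p$, let $\psi_x$ be the B-spline with knots
\[
t_{i-m},\dots,t_i,\;x,\;t_{i+1},\dots,t_{i+m+1},
\]
scaled so that its $p$-th derivative jumps by one at $x$. For even $p$ this list has one knot too many. We then omit the first or the last knot, scale in the same way, and let $\psi_x$ be the mean of the two functions. No knot occurs more than $m+1\le p$ times, so $\psi_x(0)=\psi_x(1)=0$.

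We call $\psi_x$ and $d\psi_x$ \emph{details}. The \emph{atoms} of level $\ell$ are the details and the level $\ell$ B-splines. The only knot of $\psi_x$ that is not of level $\ell$ is $x$. By matching jumps at the new knots, we see that for each $k\ge\ell$ the atoms lying in the level $k$ spline space are a basis of it.

Each atom has an \emph{anchor}, which is a vertex or an open cell of the level $\ell$ grid.
\begin{itemize}
\item The anchor of $\psi_x$ and $d\psi_x$ is the open cell containing $x$.
\item The anchor of a B-spline is its middle knot, or the open interval between its two middle knots. If these coincide, it is that point.
\item There is one exception. For odd $p$, an interior B-spline that would be anchored at $0$ or $1$ is anchored at the adjacent open cell.
\end{itemize}
Reflection of $[0,1]$ permutes the atoms up to sign and respects anchors.

For an interval $I=[t_a,t_e]$ with $0\le a<e\le1/h_\ell$, put $I^\circ=(t_a,t_e)$ if $p$ is odd and $I^\circ=I$ if $p$ is even. Let $\Xi(I,k)$ be the knot vector formed by $t_{a-m},\dots,t_{e+m}$ and the knots of level $k$ in $I$ that are not of level $\ell$. If $I$ contains $0$ or $1$, raise the multiplicity of that knot to $p$.

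\begin{lemma}\label{lem:1d}
The interior B-splines of level $\ell$ and the details with knots of level $k$ that are anchored in $I^\circ$ span the same space as the B-splines on $\Xi(I,k)$. Consequently, a level $k$ B-spline supported in $I$ is a combination of atoms anchored in $I^\circ$ and, if it is an end function, of the level $\ell$ end function at the same end.
\end{lemma}
\begin{proof}
Reading off middle knots shows that the interior level $\ell$ B-splines anchored in $I^\circ$ are exactly the B-splines on $\Xi(I,\ell)$. Each new knot $x\in I$ raises the dimension by one in each form degree, and the knots of $\psi_x$ belong to $\Xi(I,k)$. This proves the first claim. An interior level $k$ B-spline supported in $I$ is a B-spline on $\Xi(I,k)$. The difference of the end functions of levels $k$ and $\ell$ at an end belonging to $I$ vanishes at that end, so it is a spline on $\Xi(I,k)$.
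\end{proof}

\subsubsection{Multivariate atoms}
An atom on a patch is a wedge product of univariate atoms. Its anchor is the product of their anchors, which is an open face of the level $\ell$ grid. It is a \emph{detail} if the set $S$ of directions in which its factor is a detail is non-empty.

The only univariate atoms with non-zero trace at $0$ or $1$ are the end functions of level $\ell$. Moreover, the symmetries of the cube permute atoms up to sign. Atoms therefore glue across patches exactly as B-splines do. Each global atom belongs to a patch face $f\not\subset\Gamma$ and has a well-defined anchor in $f$. For odd $p$ the anchor lies in the relative interior of $f$. The global atoms of level $\ell$ that lie in $X_k$ are a basis of $X_k$, for every $k\ge\ell$.

Let $r_\ell:X_\infty\to X_\ell$ be the projection that deletes all details. Since $d$ preserves $S$, we have $r_\ell d=dr_\ell$.

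In one variable, let $\kappa$ send $d\psi_x$ to $\psi_x$ and all other atoms to zero. On a patch, let $\kappa^{(i)}$ apply $\kappa$ to the $i$-th factor, with the sign $(-1)^\nu$, where $\nu$ is the total degree of the preceding factors. Then $d\kappa^{(i)}+\kappa^{(i)}d$ fixes the atoms with $i\in S$ and annihilates the others. Put
\[
\kappa_\ell=\frac1{|S|}\sum_{i\in S}\kappa^{(i)}\ \text{ on details},\qquad \kappa_\ell=0\ \text{ on level $\ell$ B-splines}.
\]
This map commutes with the symmetries of the cube. It also commutes with traces: an atom with $i\in S$ and its image both have zero trace on the facets normal to direction $i$, and factors with $i\notin S$ are not changed. Hence $\kappa_\ell$ acts on $X_\infty$. It preserves anchors and each $X_k$ with $k\ge\ell$, and
\begin{equation}\label{eq:kappa}
d\kappa_\ell+\kappa_\ell d=\mathrm{id}-r_\ell .
\end{equation}

\begin{definition}
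Let $A$ be a union of level $\ell$ cells. An atom of level $\ell$ is \emph{selected by $A$} if $A$ contains
\begin{itemize}
\item all level $\ell$ cells that contain its anchor, for odd $p$;
\item at least one level $\ell$ cell that contains its anchor, for even $p$.
\end{itemize}
The span of the selected atoms is denoted $F_\ell(A)\subset X_\infty$.
\end{definition}

\begin{lemma}\label{lem:F}
\begin{enumerate}
\item[(a)] $F_\ell(A)$ is invariant under $d$, $r_\ell$ and $\kappa_\ell$.
\item[(b)] Every $v\in X_\infty$ supported in $A$ belongs to $F_\ell(A)$.
\item[(c)] Selected atoms are supported in $N(A,mh_\ell)$. Every other atom is supported within distance $(p+1)h_\ell/2$ of a level $\ell$ cell not contained in $A$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The maps $r_\ell$ and $\kappa_\ell$ preserve anchors, and so does $\psi_x\mapsto d\psi_x$. The derivative of a univariate B-spline involves only the B-splines obtained by deleting its first or last knot. For odd $p$ their anchors contain the original anchor in their closure. For even $p$ their anchors lie in the closure of the original one. The same then holds in $n$ variables, and selection is preserved in both cases.

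(b) By local linear independence we may assume that $v$ is a B-spline of level $k\ge\ell$. On a patch where $v\ne0$, let $I_1\times\dots\times I_n\subset A$ be the smallest box of level $\ell$ cells containing its support. Apply Lemma \ref{lem:1d} to each factor. For even $p$, all atoms that occur are anchored in this box, so they are selected.

For odd $p$, let an atom with anchor $\sigma$ occur in $v$, and let $K\supset\sigma$ be a cell. The patch of $K$ contains the face to which the atom belongs. So the atom does not vanish on that patch, and it occurs in the expansion of $v$ there. By Lemma \ref{lem:1d}, the $i$-th factor of $\sigma$ lies in $I_i^\circ$ or is a point of $I_i\cap\{0,1\}$. Thus $K\subset I_1\times\dots\times I_n\subset A$.

(c) Inspect the knot vectors. For odd $p$, an atom extends at most $m$ cells beyond the union of the cells containing its anchor. For even $p$, it extends at most $m$ cells beyond its anchor. In both cases it is supported within distance $(p+1)h_\ell/2$ of its anchor. If it is not selected, the anchor lies in a cell not contained in $A$.
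\end{proof}

\subsubsection{The complex and its cohomology}

\begin{definition}[Anchored spline complex]
For a hierarchical mesh, put $F_\ell=F_\ell(\Omega_{\ell+1})$. Let $D_\ell$ be the span of the level $\ell$ details that lie in $X_{\ell+1}$ and are selected by $\Omega_{\ell+1}$. Define
\[
V=X_0\oplus D_0\oplus\dots\oplus D_{L-1}.
\]
\end{definition}

The sum is direct because $D_\ell\subset X_{\ell+1}$ and $D_\ell\cap X_\ell=0$.

\begin{theorem}\label{thm:exact}
For every hierarchical mesh, $V$ is a subcomplex of $H\Lambda_\Gamma$ and
\[
H^*(V)\cong H^*(X_0)\cong H^*(\Omega,\Gamma;\RR).
\]
In particular, on a box with $\Gamma=\partial\Omega$, the sequence $0\to V^0\to\dots\to V^n\xrightarrow{\int}\RR\to0$ is exact. Enlarging the sets $\Omega_\ell$ enlarges $V$, and $\dim V$ is at most $C$ times the number of elements. If $\Omega_1$ meets no patch boundary, then $\dim V^j-\dim X_0^j$ depends on $p$ only through its parity.
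\end{theorem}
\begin{proof}
We have $D_\ell=F_\ell\cap X_{\ell+1}\cap\ker r_\ell$. By Lemma \ref{lem:F}(a) this space is invariant under $d$ and $\kappa_\ell$. By \eqref{eq:kappa}, every closed $v\in D_\ell$ equals $d\kappa_\ell v$. So $V$ is the direct sum of $X_0$ and complexes without cohomology.

Selection is monotone in $A$. Each anchor carries at most $C$ atoms in $X_{\ell+1}$, and there are no more refined cells than elements. This gives the dimension bound. Away from patch boundaries, a univariate cell carries one detail of each form degree in $X_{\ell+1}$. The $0$-form and $1$-form B-splines correspond to vertices and cells for odd $p$, and to cells and vertices for even $p$. The last claim follows.
\end{proof}

\begin{proposition}\label{prop:contain}
If the mesh is $m$-balanced, then the members of $F_\ell$ are supported in $\Omega_\ell$, and
\[
F_{\ell+1}\subset F_\ell,\qquad F_\ell\cap X_{\ell+1}\subset V,\qquad W\subset V .
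\]
\end{proposition}
\begin{proof}
The support statement follows from Lemma \ref{lem:F}(c). Together with Lemma \ref{lem:F}(b) it gives the first inclusion. Next,
\[
F_\ell\cap X_{\ell+1}=(F_\ell\cap X_\ell)\oplus D_\ell .
\]
The first summand lies in $X_0$ if $\ell=0$ and in $F_{\ell-1}\cap X_\ell$ otherwise, so the second inclusion follows by induction. The third follows from the second and Lemma \ref{lem:F}(b).
\end{proof}

For $p=1$ we have $m=0$, so $V=W$ is the lowest-order complex on the mesh.

\subsection{Bounded commuting projections}\label{sec:proj}

The construction has three parts. We first build projections onto the uniform complexes and homotopies between consecutive levels. We then modify the homotopies so that they map $V$ into $F_\ell$. Finally we discard the unselected atoms from each homotopy and sum over the levels.

\begin{assumption}\label{ass}
The mesh is $b$-balanced with $b\ge\max(1,m)$.
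\end{assumption}

Call a linear operator $A$ \emph{$\ell$-local} if, for almost every $x$,
\[
|Au(x)|\le Ch_\ell^{-n}\,\|u\|_{L^1(N(x,Ch_\ell))}.
\]
Sums and compositions of boundedly many such operators are $\ell$-local. Normalize B-splines to have maximum one. The coefficient of a level $\ell$ B-spline $\phi$ in $v\in X_\ell$ then satisfies $|\lambda_\phi(v)|\le Ch_\ell^{-n}\|v\|_{L^1(\supp\phi)}$.

For fixed $s$, the operators $h_\ell d$, $r_\ell$ and $h_\ell^{-1}\kappa_\ell$ are $\ell$-local on $X_{\ell+s}$. So is the deletion of any set of level $\ell$ atoms. Indeed, by Lemma \ref{lem:1d} each B-spline of level $\ell+s$ expands into nearby atoms, and only finitely many such expansions occur up to scaling and translation.

\step{Part 1: Uniform meshes}
Both the projections and the homotopies come from the following extension property.

\begin{lemma}\label{lem:extend}
For every integer $R$ there are $R'$ and $C_R$ such that the following holds whenever $h=h_\ell<1/R'$. Let $\omega\subset\Omega$ be a union of cells of diameter at most $Rh$. Let $\alpha$ and $\beta$ be linear functionals on $L^1\Lambda^j$ and $X_\ell^{j+1}$ with
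\[
|\alpha(u)|\le h^{-1}\|u\|_{L^1(\omega)},\qquad|\beta(v)|\le\|v\|_{L^1(\omega)}.
\]
Suppose that $\alpha\circ d=0$ on $\DD^{j-1}$ and $\alpha=\beta\circ d$ on $X_\ell^j$. Then $\beta$ extends to $L^1\Lambda^{j+1}$ so that
\[
\alpha=\beta\circ d\ \text{ on }\DD^j,\qquad|\beta(w)|\le C_R\|w\|_{L^1(N(\omega,R'h))}.
\]
For $j=n$ the conclusion is that $\alpha=0$.
\end{lemma}
\begin{proof}
\emph{A neighbourhood of $\omega$.} Choose a level $\ell$ vertex $z$ with $N(\omega,h)\subset N(z,\rho)$, where $\rho=(R+2)h$. If a patch coordinate of $z$ has distance in $(0,\rho]$ from $0$ or $1$, move it there and double $\rho$. Take $R'=2^{n+1}(R+2)$. Then the process stops after at most $n$ steps, with $\rho<1$.

Now $B=N(z,\rho)$ meets only those patch faces that contain $z$. It consists of one box in each patch containing $z$, and it is a cone neighbourhood of $z$. Therefore $B$ is a PL ball, and $B\cap\Gamma$ is empty or a PL $(n-1)$-ball in $\partial B$. So $(B,B\cap\Gamma)$ is PL homeomorphic to a cube with no facet or one facet marked \cite[Chapter 3]{RS}. After scaling by $1/h$, only finitely many pairs $(B,B\cap\Gamma)$ and spaces $X_\ell|_B$ occur.

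\emph{Local exactness.} Let $\DD(B)$ be the $L^1$ complex on $B$ with zero trace on $B\cap\Gamma$. It is exact in positive degrees, and potentials can be chosen with $L^1$ norm at most $C_Rh$ times that of the data. On a cube without a marked facet this follows from the averaged Poincar\'e operator, whose kernel is $O(|x-y|^{1-n})$ \cite{IL}. With a marked facet, integrate from that facet in the normal direction.

The complex $X_\ell|_B$ is also exact in positive degrees. It is the relative cochain complex of a part of the Greville mesh that consists of one box per patch, glued in the same pattern as $B$. In both complexes, the closed $0$-forms are the constants if $B\cap\Gamma=\emptyset$ and zero otherwise.

\emph{Extension.} Regard $\alpha$ and $\beta$ as functionals of restrictions to $B$. We claim that $\alpha(u)=0$ for every closed $u\in\DD^j(B)$. If $j\ge1$, multiply a potential of $u$ by a Lipschitz cutoff that equals one near $\omega$, extend by zero, and use $\alpha\circ d=0$. If $j=0$, then $u\in X_\ell|_B$ and $\alpha(u)=\beta(du)=0$. This proves the claim and settles the case $j=n$.

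For $j<n$, it follows that $du\mapsto\alpha(u)$ is a well-defined functional of norm at most $C_R$ on the space $Z$ of closed forms in $\DD^{j+1}(B)$. It agrees with $\beta$ on $Z\cap X_\ell^{j+1}|_B=dX_\ell^j|_B$. The two functionals therefore define one on $Z+X_\ell^{j+1}|_B$. This functional is bounded, since $Z$ is closed in $L^1$ and $X_\ell^{j+1}|_B$ is finite dimensional. The bound is uniform because there are finitely many scaled configurations. The Hahn--Banach theorem extends it to $L^1\Lambda^{j+1}(B)$.
\end{proof}

\begin{proposition}\label{prop:uniform}
For all $\ell\ge0$ there are commuting projections $\pi_\ell$ onto $X_\ell$ and maps $T_\ell:L^1\Lambda^j\to X_{\ell+1}^{j-1}$ such that $\pi_\ell$ and $h_\ell^{-1}T_\ell$ are $\ell$-local, $T_\ell X_\ell=0$, and
\[
\pi_{\ell+1}-\pi_\ell=dT_\ell+T_\ell d\quad\text{on }\DD .
\]
\end{proposition}
\begin{proof}
We use Lemma \ref{lem:extend} for boundedly many values of $R$. First let $\ell\ge\ell_0$, where $\ell_0\le C$ is large enough for all of them.

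For $0$-forms, extend each $\lambda_\phi$ to $L^1(\supp\phi)$ with the same bound and put $\pi^0_\ell u=\sum_\phi\lambda_\phi(u)\phi$. Suppose that $\pi_\ell$ has been defined and commutes up to degree $j$. For each $(j+1)$-form B-spline $\phi$, the pair $\alpha=\lambda_\phi\circ d\pi_\ell^j$, $\beta=\lambda_\phi$ satisfies the hypotheses of the lemma after division by $Ch_\ell^{-n}$. The extended functionals define an $\ell$-local projection $\pi_\ell^{j+1}$ with $\pi_\ell^{j+1}d=d\pi_\ell^j$.

Next put $T_\ell^0=0$. Suppose that $T_\ell$ has been defined up to degree $j$ and that the homotopy identity holds below degree $j$. Then
\[
A=\pi^j_{\ell+1}-\pi^j_\ell-dT_\ell^j
\]
is $\ell$-local and vanishes on $X_\ell^j$ and on $d\DD^{j-1}$. Apply the lemma with $\alpha=\lambda_\phi\circ A$ and $\beta=0$, for each $j$-form B-spline $\phi$ of level $\ell+1$. The extended functionals are the coefficients of a map $T_\ell^{j+1}$ that vanishes on $X_\ell$, satisfies $T_\ell^{j+1}d=A$, and has the required bound. For $j=n$ the lemma gives $A=0$, which is the identity in top degree.

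For the boundedly many $\ell<\ell_0$, put $\pi_\ell=r_\ell\pi_{\ell+1}$ and $T_\ell=\kappa_\ell\pi_{\ell+1}$, and use \eqref{eq:kappa}.
\end{proof}

\step{Part 2: Homotopies that respect the selection}
The maps $\pi_\ell$ and $T_\ell$ may enlarge supports by many more cells than Assumption \ref{ass} provides. We therefore apply them on a finer level and return to level $\ell$ with $r_\ell$. Fix $s\ge2$, with $s\le C$, such that for all $k\ge\ell+s$ the maps $\pi_k$ and $T_k$ enlarge supports by at most $h_{\ell+1}$. Define
\begin{equation}\label{eq:PG}
P_\ell=r_\ell\pi_{\ell+s},\qquad
G_\ell=(\kappa_\ell r_{\ell+1}-r_\ell\kappa_{\ell+1})\,\pi_{\ell+s+1}+r_\ell T_{\ell+s}.
\end{equation}
These operators do not depend on the hierarchical mesh.

\begin{lemma}\label{lem:G}
$P_\ell$ is an $\ell$-local commuting projection onto $X_\ell$. The map $h_\ell^{-1}G_\ell$ is $\ell$-local, takes values in $X_{\ell+1}$ and vanishes on $X_\ell$. On $\DD$,
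\begin{equation}\label{eq:hom}
P_{\ell+1}-P_\ell=dG_\ell+G_\ell d .
\end{equation}
Under Assumption \ref{ass}, $G_\ell V\subset F_\ell$.
\end{lemma}
\begin{proof}
The first two sentences follow directly from \eqref{eq:PG}. By \eqref{eq:kappa} and Proposition \ref{prop:uniform},
\begin{align*}
dG_\ell+G_\ell d&=\big[(\mathrm{id}-r_\ell)r_{\ell+1}-r_\ell(\mathrm{id}-r_{\ell+1})\big]\pi_{\ell+s+1}+r_\ell(\pi_{\ell+s+1}-\pi_{\ell+s})\\
&=r_{\ell+1}\pi_{\ell+s+1}-r_\ell\pi_{\ell+s},
\end{align*}
which is \eqref{eq:hom}.

Let $v\in V$. We claim that, for every $\ell$,
\begin{equation}\label{eq:claim}
\pi_kv\in X_\ell+F_\ell\quad\text{and}\quad T_kv\in F_\ell\qquad(k\ge\ell+s).
\end{equation}
Write $v=v'+v''$, where $v''$ is the component in $\bigoplus_{i\ge\ell+2}D_i$. By Proposition \ref{prop:contain}, $v'\in X_{\ell+2}\cap(X_\ell+F_\ell)$ and $\supp v''\subset\Omega_{\ell+2}$. So $\pi_kv'=v'$ and $T_kv'=0$. The splines $\pi_kv''$ and $T_kv''$ are supported in $N(\Omega_{\ell+2},h_{\ell+1})\subset\Omega_{\ell+1}$. They lie in $F_\ell$ by Lemma \ref{lem:F}(b), which proves \eqref{eq:claim}.

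Put $w=\pi_{\ell+s+1}v$. By \eqref{eq:claim}, $w$ lies in both $X_\ell+F_\ell$ and $X_{\ell+1}+F_{\ell+1}$. The second fact shows that $\kappa_{\ell+1}w$ and $w-r_{\ell+1}w$ lie in $F_{\ell+1}\subset F_\ell$. Hence $r_\ell\kappa_{\ell+1}w\in F_\ell$. With the first fact we also get $r_{\ell+1}w\in X_\ell+F_\ell$, so $\kappa_\ell r_{\ell+1}w\in F_\ell$. Finally $r_\ell T_{\ell+s}v\in F_\ell$ by \eqref{eq:claim}.
\end{proof}

\step{Part 3: Summing over the levels}
Let $\chi_\ell:X_{\ell+1}\to F_\ell\cap X_{\ell+1}$ delete the level $\ell$ atoms that are not selected by $\Omega_{\ell+1}$. On $L^1$ forms define
\begin{equation}\label{eq:Pi}
\Pi=P_0+\sum_{\ell=0}^{L-1}Y_\ell,\qquad Y_\ell=d\chi_\ell G_\ell+\chi_\ell\,(P_{\ell+1}-P_\ell-dG_\ell).
\end{equation}
For an element $E$ put $E^*=N(E,ch_E)$, with $c$ a sufficiently large constant.

\begin{theorem}\label{thm:stable}
Let Assumption \ref{ass} hold. Then $\Pi$ is a commuting projection onto $V$. For $1<q<\infty$ and $u\in L^q\Lambda^j$,
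\begin{align}
\|\Pi u\|_{L^q}&\le C\|u\|_{L^q},\label{eq:bound}\\
\|u-\Pi u\|_{L^q}^q&\le C\sum_E\ \inf_{v\in X_{\ell(E)}}\|u-v\|^q_{L^q(E^*)}.\label{eq:approx}
\end{align}
If $b>(p+1)/2$, then in addition, for every element $E$,
\begin{equation}\label{eq:local}
\|\Pi u\|_{L^\infty(E)}\le Ch_E^{-n}\|u\|_{L^1(E^*)}.
\end{equation}
The constants do not depend on $N_0$, on $L$, or on the sets $\Omega_\ell$.
\end{theorem}
\begin{proof}
\emph{Algebraic properties.} The range of $Y_\ell$ lies in $F_\ell\cap X_{\ell+1}\subset V$. By \eqref{eq:hom} we have $Y_\ell=d\chi_\ell G_\ell+\chi_\ell G_\ell d$ on $\DD$, so $Y_\ell$ commutes with $d$. If $v\in V$, then $\chi_\ell$ fixes $G_\ell v$ and $G_\ell dv$ by Lemma \ref{lem:G}. Hence $Y_\ell v=(P_{\ell+1}-P_\ell)v$, and $\Pi v=P_Lv=v$.

\emph{Reduction to the interfaces.} Put
\[
Z_\ell=Y_\ell-\ind_{\Omega_{\ell+1}}(P_{\ell+1}-P_\ell).
\]
This operator is $\ell$-local and vanishes on $X_\ell$. The subtracted terms telescope, so
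\begin{equation}\label{eq:tele}
\Pi u=P_{\ell(E)}u+\sum_\ell Z_\ell u\quad\text{on each element }E.
\end{equation}
We claim that $Z_\ell u$ is supported within distance $(p+1)h_\ell/2$ of the elements of level $\ell$.

Outside $\Omega_{\ell+1}$ we have $Z_\ell u=Y_\ell u$, which is supported in $\Omega_\ell$. The set $\Omega_\ell\setminus\Omega_{\ell+1}$ is covered by elements of level $\ell$. Inside $\Omega_{\ell+1}$,
\[
Z_\ell u=-d(\mathrm{id}-\chi_\ell)G_\ell u-(\mathrm{id}-\chi_\ell)(P_{\ell+1}-P_\ell-dG_\ell)u ,
\]
which vanishes off the supports of the unselected atoms. Let $x\in\Omega_{\ell+1}$ lie in such a support. By Lemma \ref{lem:F}(c), a nearest level $\ell$ cell not contained in $\Omega_{\ell+1}$ has distance at most $(p+1)h_\ell/2$ from $x$. That cell touches $\Omega_{\ell+1}$, so it lies in $\Omega_\ell$ because $b\ge1$. It is therefore an element of level $\ell$, and the claim follows.

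Define
\[
a_E=h_E^{-n}\inf_{v\in X_{\ell(E)}}\|u-v\|_{L^1(E^*)}.
\]
The claim and \eqref{eq:tele} give
\begin{equation}\label{eq:pointwise}
|u-\Pi u|\le\sum_E\ind_E\,|u-P_{\ell(E)}u|+C\sum_Ea_E\ind_{E^*}.
\end{equation}

\emph{Global estimates.} The sets $E^*$ may have unbounded overlap, but the elements have disjoint interiors, so a standard maximal function argument applies. For $g\ge0$ we have $\int_{E^*}g\le C\int_E\mathcal Mg$. With $q'$ the conjugate exponent,
\[
\int g\sum_Ea_E\ind_{E^*}\le C\int\mathcal Mg\sum_Ea_E\ind_E\le C\|g\|_{L^{q'}}\Big\|\sum_Ea_E\ind_E\Big\|_{L^q}.
\]
Hence the last sum in \eqref{eq:pointwise} has $L^q$ norm at most $C\|\sum_Ea_E\ind_E\|_{L^q}$.

On $E$, both $a_E$ and $|P_{\ell(E)}u|$ are at most $C\mathcal Mu$. This proves \eqref{eq:bound}. Both $|E|a_E^q$ and $\|u-P_{\ell(E)}u\|^q_{L^q(E)}$ are at most $C$ times the term for $E$ in \eqref{eq:approx}. For the first this is H\"older's inequality, and for the second it holds because $P_\ell$ is an $\ell$-local projection. This proves \eqref{eq:approx}.

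\emph{Locality.} Let $E$ have level $k$. For $\ell>k$, the form $Z_\ell u$ is supported in $\Omega_\ell$ and so vanishes almost everywhere on $E$. Suppose that $b>(p+1)/2$. By \eqref{eq:dist} and the claim, $Z_\ell u$ also vanishes on $E$ once $k-\ell$ exceeds a constant depending on $p$. Only boundedly many terms remain in \eqref{eq:tele}, and each is $k$-local. This proves \eqref{eq:local}.
\end{proof}

\begin{corollary}\label{cor:hodge}
On meshes satisfying Assumption \ref{ass}, the following hold in every form degree.
\begin{enumerate}
\item[(a)] $\|v\|_{L^2}\le C\|dv\|_{L^2}$ for all $v\in V$ orthogonal to the closed forms in $V$.
\item[(b)] The mixed method for the Hodge Laplacian on $V$ is inf-sup stable, uniformly in the mesh.
\item[(c)] Fix $N_0$. Along any sequence of meshes with $\max_Eh_E\to0$, the discrete eigenvalues converge to the exact ones, with the correct multiplicities.
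\end{enumerate}
\end{corollary}
\begin{proof}
Subcomplexes of a closed Hilbert complex with uniformly bounded commuting projections satisfy (a) and (b) \cite[Theorems 3.6 and 3.8]{AFW}. They satisfy (c) if, in addition, the projections are uniformly $L^2$-bounded, the complex has the compactness property, and the subcomplexes are asymptotically dense \cite[Section 3.6]{AFW}. Only density remains to be checked. If all elements have level at least $k$, then $X_k\subset V$. The $\pi_k$ are uniformly bounded in $L^2$ and $X_\infty$ is dense in $L^2$. So $\pi_ku\to u$ and $d\pi_ku=\pi_kdu\to du$ for every $u\in H\Lambda_\Gamma$.
\end{proof}

By Remark \ref{rem:pad}, every hierarchical B-spline complex $W$, balanced or not, is thus contained in a uniformly stable complex whose dimension is at most a constant times the number of elements.

\section{Implementation and Examples}\label{sec:impl}

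\subsection{A local basis}
The definition of $V$ provides a multilevel basis. For assembly one prefers a basis in which coarse functions are replaced by fine ones, as in Kraft's construction.

\begin{proposition}\label{prop:basis}
Let Assumption \ref{ass} hold. Then $V$ has a basis with the following properties.
\begin{enumerate}
\item[(a)] Each member is, for some $\ell$, supported in $\Omega_\ell$ but not in $\Omega_{\ell+1}$. On each patch it is a tensor product spanning at most $p+1$ level $\ell$ cells per direction.
\item[(b)] For odd $p$, all factors are B-splines.
\item[(c)] If $b\ge p+2$, at most $C$ members are non-zero on any element.
\end{enumerate}
\end{proposition}
\begin{proof}
We first find a basis $\mathcal S_\ell$ of $F_\ell\cap X_{\ell+1}$ that contains all level $\ell+1$ B-splines supported in $\Omega_{\ell+1}$. These B-splines lie in that space by Lemma \ref{lem:F}(b). For even $p$ we complete them to a basis with selected atoms.

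For odd $p$, consider a $\nu$-dimensional patch face $f$ and fix which factors are $1$-forms. For any set $J$ of open grid faces in the interior of $f$, let $U(J)$ be the span of the atoms on $f$ with knots of level $\ell+1$ and anchor in $J$. We claim that $U(J)$ has a basis $\mathcal B(J)$ of tensor-product B-splines with the following property. It contains each interior level $\ell+1$ B-spline whose support lies in a box $\prod_iI_i$ of level $\ell$ cells such that all grid faces in $\prod_iI_i^\circ$ belong to $J$.

The case $\nu=0$ is trivial. For $\nu=1$, split $J$ into maximal open intervals $I^\circ$ and leftover vertices. Take the B-splines on each $\Xi(I,\ell+1)$ and the level $\ell$ B-splines anchored at the leftover vertices. Lemma \ref{lem:1d} gives the claim. For $\nu>1$ and a grid face $\tau$ in the last $\nu-1$ directions, put $J_\tau=\{\sigma:\sigma\times\tau\in J\}$. Collecting equal first factors $\phi$ gives
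\[
U(J)=\bigoplus_\tau U(J_\tau)\otimes U(\{\tau\})=\bigoplus_\phi\ \phi\otimes U\big(\{\tau:\phi\in\mathcal B(J_\tau)\}\big).
\]
Apply the induction hypothesis to the second factors. For a B-spline as in the claim, the first factor lies in $\mathcal B(J_\tau)$ for every $\tau\subset\prod_{i\ge2}I_i^\circ$. So that B-spline is in the resulting basis.

For each $f\not\subset\Gamma$, let $J$ be the set of grid faces interior to $f$ all of whose adjacent cells lie in $\Omega_{\ell+1}$. Extend $\mathcal B(J)$ to the patches containing $f$ with the end functions of level $\ell+1$. By Lemma \ref{lem:1d}, an atom on $f$ extended in this way differs from the corresponding global atom by selected atoms that belong to larger faces. The change of basis is therefore triangular, and we obtain $\mathcal S_\ell$.

Now start from the B-splines of level $0$. For $\ell=0,\dots,L-1$, replace the level $\ell$ B-splines selected by $\Omega_{\ell+1}$ with $\mathcal S_\ell$. The functions to be removed are present, because they are supported in $\Omega_\ell$. They span $F_\ell\cap X_\ell$, so the step adds exactly $D_\ell$ and produces a basis.

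A member of $\mathcal S_\ell$ supported in $\Omega_{\ell+1}$ is a B-spline of level $\ell+1$, by linear independence. A B-spline of level $\ell$ that is never removed is not supported in $\Omega_{\ell+1}$, by Lemma \ref{lem:F}(b). This proves (a) and (b). The supports in (a) have diameter at most $(p+1)h_\ell$. If $b\ge p+2$, then \eqref{eq:dist} shows that only boundedly many levels contribute on an element, each with boundedly many functions. This proves (c).
\end{proof}

\subsection{Examples and limitations}\label{sec:examples}

\step{One refined cell}
Let $n=2$, and let $\Omega_1$ be a single cell $K$ away from the patch boundaries. For $p=3$, the detail $\psi_x$ is a combination of three consecutive fine B-splines with weights proportional to $(1,4,1)$. The spaces $D_0^0,D_0^1,D_0^2$ have dimensions $1,4,3$, as for lowest-order elements, whereas $W=X_0$. For $p=2$ the dimensions are $3,8,5$. In this case $W$ gains a single bilinear $2$-form and nothing else, so it has a spurious cohomology class.

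\step{Knot lines must leave the refined region}
Keep $p=2$. Let $u=u_1\,dx+u_2\,dy\in X_1$ be polynomial on every level $0$ cell other than $K$. The jump of $\partial_yu_2$ across the new horizontal line through $K$ is a $C^1$ quadratic spline supported on two knot spans, so it vanishes. The jump of $\partial_x^2u_2$ across the new vertical line is then a continuous linear spline supported on one knot span, so it vanishes too. The same argument applies to $u_1$, and hence $u\in X_0$. Thus every complex between $W$ and $X_1$ whose new knot lines stay inside $K$ retains the spurious class.

\step{Limitations}
Along refinement interfaces $V$ is usually larger than $W$, even when $W$ is exact, and Theorem \ref{thm:stable} concerns $V$ only. The constants depend on $p$. We have treated uniform dyadic knots, and across patch interfaces the splines are conforming but not smooth. We have not estimated the condition number of the basis in Proposition \ref{prop:basis}, and we report no numerical experiments.

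\section{Conclusions}\label{sec:concl}

Smooth splines can be refined in an arbitrary pattern without changing the cohomology of the de Rham complex, provided that functions are selected by their anchors. A balance condition, which is the 2:1 rule up to degree three, then gives uniformly bounded commuting projections on multipatch domains with mixed boundary conditions. No condition on the size, shape or overlap of the refined regions is needed.

Natural next steps are a truncated basis with a uniform condition number, constants independent of the degree, and optimal convergence rates for adaptive methods built on these nested complexes. It would also be useful to know whether selection by anchors removes the block refinement required for the spline BGG complexes of \cite{CT}.

\end{document}
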